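# A short proof of the Adhikari–Dembo theorem on random regular digraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adhikari and Dembo derived the global and local oriented Kesten–McKay laws from a hypothesis on least singular values, by means of a long analysis of Green's functions. We replace that analysis by Markov's inequality for polynomials. The same tool proves their entrywise local law. A separate entropy argument shows that the conclusions of their main theorem hold without the hypothesis.

## 1. Results

Fix $d\ge3$. Let $A$ be the adjacency matrix of a uniform simple $d$-regular digraph on $[N]$. Let $L_N$ be its empirical eigenvalue distribution and $s_1(w)$ the least singular value of $A-w$. The oriented Kesten–McKay law $\mu_d$ has density $d^2(d-1)/(\pi(d^2-|w|^2)^2)$ on $|w|\le\sqrt d$.

For a digraph $\Gamma$ with in- and out-degrees at most $d$, put
$$H_\Gamma=H_\Gamma(w)=\begin{pmatrix}0&A_\Gamma-w\\A_\Gamma^*-\bar w&0\end{pmatrix},\qquad \|H_\Gamma\|\le d+|w|.$$
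The two indices of a vertex $v$ are written $v^+,v^-$. For the random digraph we write $H$, and $\nu_N^w$ for the empirical spectral measure of $H$.

Let $\mathcal T$ be the $d$-regular directed tree, the Cayley digraph of the free group. Let $\nu^w$ be the spectral measure of $H_{\mathcal T}$ at a basis vector. It is the symmetrized law of $|u_1+\dots+u_d-w|$ for free Haar unitaries $u_i$. Set
$$U_N(w)=\int\log|s|\,d\nu_N^w(s),\qquad U(w)=\int\log|s|\,d\nu^w(s).$$
Then $U_N(w)=\int\log|\lambda-w|\,dL_N(\lambda)$. By Haagerup and Larsen [HL, Example 5.5], $U(w)=\int\log|\lambda-w|\,d\mu_d(\lambda)$.

### Previous work

**Main theorem of [AD].** *Consider the hypothesis that $N^{\mathfrak a}\,\mathbb P(s_1(w)\le e^{-N^\kappa})\to0$ for every $\kappa>0$ and almost every $w$.*

*(a) If it holds with $\mathfrak a=0$, then $U_N(w)\to U(w)$ for almost every $w$ and $L_N\to\mu_d$ weakly, both in probability.*

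*(b) If it holds with $\mathfrak a=\mathfrak a(\kappa)>0$, then there is $\alpha_0>0$ such that for all $0<\alpha<\alpha_0$, $w_0\in\mathbb C$ and $\psi\in C_c^2(\mathbb C)$,*
$$N^{2\alpha}\int\psi\big(N^\alpha(w-w_0)\big)\,d(L_N-\mu_d)(w)\to0\quad\text{in probability.}\tag{1}$$

Almost all of [AD] is spent proving averaged and entrywise local laws for $G=(H-z)^{-1}$. These have error $N^{-\delta}$ for bounded $w$ and $\Im z\ge N^{-\varepsilon}$. They hold with probability $1-O(N^{-\mathfrak c})$, where $\mathfrak c<1$ and $\varepsilon,\delta$ are small constants depending on $\mathfrak c$ and $d$. Following [HY], the proof uses local resampling, stability of self-consistent equations and an induction on scales.

He and Huang [HH] have since proved $L_N\to\mu_d$ unconditionally. They show that $\mathbb P(s_1(w)\le e^{-cN})\to0$ at fixed Gaussian rationals $w\ne0,d$. For $d\ge3$ they still invoke the local law of [AD], of which I know no other proof.

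### What is proved here

**Theorem 1.** *With probability at least $1-Ce^{-cN^{3/5}}$, simultaneously for all $w\in\mathbb C$ and all Lipschitz $f$,*
$$\Big|\int f\,d(\nu_N^w-\nu^w)\Big|\le C(1+|w|)\,N^{-1/5}\operatorname{Lip}(f).$$

Taking $f(s)=1/(s-z)$ gives the averaged local law of [AD] for all $\varepsilon,\delta$ with $2\varepsilon+\delta<1/5$.

**Theorem 2.** *Let $\kappa>0$ and $\alpha\ge0$ satisfy $\kappa+2\alpha<1/10$, and let $w_0\in\mathbb C$. Suppose that for every $\xi$ in a dense subset of $\mathbb C$,*
$$\mathbb P\big(s_1(w_0+N^{-\alpha}\xi)\le e^{-N^\kappa}\big)\to0.\tag{2}$$
*Then $N^{2\alpha}(U_N-U)(w_0+N^{-\alpha}\xi)\to0$ in probability for these $\xi$, and (1) holds for all $\psi\in C_c^2(\mathbb C)$.*

The case $\alpha=0$ gives part (a). The proof of (b) in [AD] applies the hypothesis at points that move with $N$, so it reads the hypothesis as locally uniform in $w$. On that reading Theorem 2 also gives (b), and **Sections 2–4 are the whole proof of the main theorem**. To obtain (b) exactly as worded, with no uniformity, we prove (2) outright.

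**Theorem 3.** *For all $w_0\in\mathbb C$, all $\alpha\ge0$ and almost every $\xi$,*
$$\mathbb P\big(s_1(w_0+N^{-\alpha}\xi)\le e^{-5\log^3N}\big)\to0.$$

**Corollary.** *The conclusions of (a) and (b) hold unconditionally, with $\alpha_0=1/20$.*

The last result is the entrywise law, which the main theorem does not need. Let $B_r(I)$ be the subgraph induced on the vertices within undirected distance $r$ of $I$. Given a finite digraph $B$, attach a branch of $\mathcal T$ in place of each missing in- or out-edge, obtaining a $d$-regular digraph $\widehat B$. Let $P^B$ be the restriction of $(H_{\widehat B}-z)^{-1}$ to $B$. Up to scaling by $\sqrt{d-1}$, this is $G(\mathrm{Ext}(B,m_\infty,m_\infty))$ in [AD].

**Theorem 4.** *Let $D>0$, $0<\mathfrak r\le1/16$ and $r=\lfloor\mathfrak r\log_{d-1}N\rfloor$. There is $\varepsilon>0$ such that, with probability $1-O(N^{-D})$,*
$$\big|G_{xy}-P^{B_r(\{i,j\})}_{xy}\big|\le N^{-\varepsilon}$$
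*for all $i,j\in[N]$, $x\in\{i^\pm\}$, $y\in\{j^\pm\}$, $|w|\le N^\varepsilon$ and $\Im z\ge N^{-\varepsilon}$.*

### Sources and tools

Lemma 5 adapts the polynomial method of Chen, Garza-Vargas, Tropp and van Handel [CGTV]. That method was used for $d=2$ in [HH], and for eigenvalue and eigenfunction bounds on random surfaces in [KT].

From [HH] I also take three ideas: using a dense set of shifts, reversing a transposition, and excluding large level sets of a kernel vector by entropy. The entropy inequality is of the type in [B, BS], and the step modulo $p$ follows the idea of [H, Me]. The main new steps are the extrapolation from exponentially larger graphs in Section 6, and the mutual information bound between left and right kernel vectors in Section 5.

We use the following classical inequalities.

* **Markov.** A polynomial of degree at most $q$ satisfies $\|p'\|_\infty\le 2q^2\ell^{-1}\|p\|_\infty$ on an interval of length $\ell$.
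* **Jackson.** A Lipschitz $f$ on $[-\Lambda,\Lambda]$ is uniformly within $C\Lambda\operatorname{Lip}(f)/q$ of a polynomial of degree at most $q$.
* **Lidskii–Mirsky.** The $\ell^1$ distance between the ordered spectra of two Hermitian matrices is at most the trace norm of their difference.
* **Azuma–Maurey.** If a real function $F$ of a uniform permutation of $n$ points changes by at most $b$ under any transposition, then $\mathbb P(|F-\mathbb EF|\ge s)\le2e^{-s^2/(2nb^2)}$.

## 2. The polynomial lemma

Give each vertex of $[n]$ $d$ labelled out-half-edges and $d$ labelled in-half-edges, and match the two sets by a uniform bijection. This is the configuration model, with law $\mathbb P_n$ and expectation $\mathbb E_n$. Conditioned on being simple it is uniform, and the probability of being simple has a positive limit [CO]. It therefore suffices to prove Theorems 1 and 4 in this model.

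Take as roots $I=\{1\}$ or $I=\{1,2\}$, and write $B_R=B_R(I)$. At most $S=(2d)^{R+2}$ edges touch $B_R$. The *surplus* of $B_R$ is the number of its edges outside a breadth-first spanning forest rooted at $I$.

Reveal the edges in breadth-first order. For $n\ge S$, each step hits a vertex already seen with conditional probability at most $d(S+2)/(dn-S)\le4S/n$. Hence
$$\mathbb P_n(B_R\text{ has surplus}\ge K)\le(4S^2/n)^K.\tag{3}$$

A *pattern* is a partial matching of the half-edges on a vertex set $[k]$, where $k\ge2$. Its *count* is the number of injections $[k]\to[n]$ that fix $1$ and $2$ and carry the pattern into the random matching. A *statistic of degree at most $q$* is a finite linear combination of counts of patterns with at most $q$ edges, with coefficients independent of $n$. We need three observations.

* Degrees add under products: sort pairs of injections by their overlap.
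* For a polynomial $h$ and $x,y\in\{1^\pm,2^\pm\}$, the entry $h(H)_{xy}$ has degree at most $\deg h$: sort walks by the pattern they trace.
* A function of the rooted isomorphism type of $B_r$ has degree at most $(2d)^{r+2}$. Indeed, the edges touching $B_r$ form one of finitely many patterns. The count of each is the indicator that it occurs, since the half-edge labels force the injection.

**Lemma 5.** *Let $\Phi$ be a real statistic of degree at most $q\ge1$, with $|\Phi|\le1$ on all configurations of all sizes. Then, for integers $M\ge N$ and $K\ge1$,*
$$\big|\mathbb E_N\Phi-\lim_{n\to\infty}\mathbb E_n\Phi\big|\le9q^4/N,\tag{4}$$
$$|\mathbb E_N\Phi|\le C_K\Big((q^4/N)^K+M^{K-1}\sup_{n\ge M}|\mathbb E_n\Phi|\Big).\tag{5}$$

*Proof.* Write $(n)_k$ for the falling factorial. A pattern with $k$ vertices and $e$ edges has expected count $(n-2)_{k-2}/(dn)_e$. So $(dn)_q\,\mathbb E_n\Phi$ is a polynomial in $n$ for $n\ge2q^2$. It is bounded by $(dn)^q$, so its degree is at most $q$. Thus there is a polynomial $p$ of degree at most $q$ such that, for $n\ge 2q^2$,
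$$p(1/n)=Q_n\,\mathbb E_n\Phi,\qquad Q_n=\frac{(dn)_q}{(dn)^q}\in\Big[1-\frac{q^2}n,\,1\Big].$$

Put $\ell=1/(2q^2)$ and take sup norms on $[0,\ell]$. Markov's inequality gives $\|p'\|\le\ell^{-2}\|p\|$. Every point of $[0,\ell]$ is within $\ell^2/2$ of a point $1/n\le\ell$, where $|p|\le1$. Hence $\|p\|\le1+\frac12\|p\|$, so $\|p\|\le2$. Iterating Markov's inequality,
$$\|p^{(K)}\|\le2(4q^4)^K.$$

Both claims are trivial for $N<2q^2$. Otherwise (4) follows by comparing $p(1/N)$ with $p(0)$.

For (5), interpolate $p$ at the nodes $1/(jM)$, $1\le j\le K$. These are at least $1/(K^2M)$ apart, so each Lagrange basis polynomial has modulus at most $(K^2M)^{K-1}$ at $1/N$. The interpolation error there is at most $\|p^{(K)}\|N^{-K}$. Finally, $Q_N\ge1/2$. ∎

## 3. Proof of Theorem 1

We may assume that $f$ is real and $1$-Lipschitz, with $f(0)=0$. Fix $w$, and put $\Lambda=d+|w|$ and $q=\lceil N^{1/5}\rceil$.

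*The mean.* Let $h$ be Jackson's approximation to $f$ of degree $q$ on $[-\Lambda,\Lambda]$. The statistic $\frac12(h(H)_{1^+1^+}+h(H)_{1^-1^-})$ is bounded by $C\Lambda$. Its expectation is $\mathbb E_n\int h\,d\nu_n^w$, which tends to $\int h\,d\nu^w$ by (3). So (4) gives
$$\Big|\mathbb E_N\int f\,d\nu_N^w-\int f\,d\nu^w\Big|\le C\Lambda\Big(\frac1q+\frac{q^4}N\Big)\le C\Lambda N^{-1/5}.\tag{6}$$

*Concentration.* A transposition changes $H$ by trace norm at most $4$. It therefore changes $\int f\,d\nu_N^w$ by at most $2/N$. So this integral is within $N^{-1/5}$ of its mean, except with probability $2e^{-N^{3/5}/(8d)}$.

*Uniformity.* Consider the $4^q$ piecewise linear functions on $[-\Lambda,\Lambda]$ that vanish at $0$ and have slope $\pm1$ between consecutive multiples of $\Lambda/q$. Every $f$ is within $2\Lambda/q$ of one of them. Take a union bound over these functions and over a $1/N$-net of $\{|w|\le N\}$.

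This covers all $|w|\le N$, because $\int f\,d\nu_N^w$ is $1$-Lipschitz in $w$, and hence so is $\int f\,d\nu^w$ by (6). For $|w|>N$ the theorem is trivial: both measures are symmetric and supported within $d$ of $\pm|w|$. ∎

## 4. Proof of Theorem 2

**A bound on the tree.** Delete an edge $u\to v$ from $\mathcal T$, and let $m=m(z,w)$ be the $(v^-,v^-)$ entry of the resulting resolvent. Reversing all arrows and exchanging $+$ with $-$ transposes $H_\Gamma$, so $m$ is also the $(u^+,u^+)$ entry.

By Schur's formula, the block of $(H_{\mathcal T}-z)^{-1}$ on $\{u^+,v^-\}$ is $\left(\begin{smallmatrix}1/m&1\\1&1/m\end{smallmatrix}\right)^{-1}$. So $\nu^w$ has Stieltjes transform $m/(1-m^2)$. Spectral measures of $H_\Gamma$ at basis vectors are symmetric, so at $z=it$ we have $m=iy$ with $y>0$. Therefore
$$\nu^w([-t,t])\le2t\int\frac{t\,d\nu^w(s)}{s^2+t^2}=\frac{2ty}{1+y^2}\le t\qquad(t>0).\tag{7}$$

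**The potential.** Work on the event of Theorem 1, with $w$ in a fixed large disc. Put $t=N^{-1/10}$ and $f(s)=\log\max(|s|,t)$. By (7),
$$0\le\int f\,d\nu^w-U(w)=\int_0^t\nu^w([-s,s])\,\frac{ds}s\le t.$$
Apply Theorem 1 to $f$ and to $(2-|s|/t)_+$, which are both $1/t$-Lipschitz. We get $|\int f\,d\nu_N^w-U(w)|\le Ct$ and $\nu_N^w([-t,t])\le Ct$. Consequently
$$\begin{aligned}U_N(w)&\le U(w)+Ct&&\text{always},\\ U_N(w)&\ge U(w)-2CtN^\kappa&&\text{if }s_1(w)\ge e^{-N^\kappa}.\end{aligned}\tag{8}$$
Since $N^{2\alpha+\kappa}t\to0$, this proves the first assertion.

**The eigenvalues.** Define
$$g(\xi)=N^{2\alpha}\,(U+Ct-U_N)(w_0+N^{-\alpha}\xi).$$
By (8), $g\ge0$ on a fixed neighbourhood of $\operatorname{supp}\psi$, and $g(\xi)\to0$ in probability at each point of the dense set.

The function $U_N$ is subharmonic and $\mu_d$ has bounded density, so $g-C|\xi|^2$ is superharmonic. The average of $g$ over a disc with centre $\xi$ and radius $\sigma$ is therefore at most $g(\xi)+C\sigma^2$. Cover $\operatorname{supp}\psi$ by $O(\sigma^{-2})$ such discs centred in the dense set. Then
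$$\int_{\operatorname{supp}\psi}g\le C\sigma^2+o_{\mathbb P}(1).$$
By Green's formula, the left side of (1) equals $-\frac1{2\pi}\int g\,\Delta\psi$. Letting $N\to\infty$ and then $\sigma\to0$ proves (1). ∎

## 5. Proof of Theorem 3

Call a bounded sequence $w=w_N$ of transcendental numbers *generic* if every nonzero $f\in\mathbb Z[t]$ satisfies $|f(w_N)|\ge N^{-C_f}$ for large $N$.

The sequence $w_N=w_0+N^{-\alpha}\xi$ is generic for almost every $\xi$. Indeed, for each algebraic $\beta$, the set of $\xi$ with $|w_N-\beta|\le N^{-\alpha-1}$ has area $\pi N^{-2}$, so Borel–Cantelli applies. Fix a generic sequence and put $T=e^{\log^3N}$.

### 5.1 Two first moment estimates

The *row* of a vertex is the set consisting of the vertex and its out-neighbours. Let $v$ be a uniform vertex. List its out-neighbours $\mathbf b=(b_1,\dots,b_d)$ and its in-neighbours $\mathbf a=(a_1,\dots,a_d)$ in uniformly random order. Write $\mathsf H$ for entropy and $\mathsf I$ for mutual information with respect to these choices.

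**Lemma 6.** *There is $\epsilon_0>0$ such that, with probability tending to one, the simple digraph has the following properties.*

*(i) If $1\le|W|\le\epsilon_0N$, at least $|W|/2+2$ rows contain exactly one vertex of $W$.*

*(ii) For all vertex colourings $\phi,\chi$ with at most $\log N$ colours,*
$$\mathsf H(\phi_v,\chi_v,\phi_{\mathbf b},\chi_{\mathbf a})\ge d\,\mathsf H(\chi_v,\phi_{b_1})-N^{-1/2}.$$

*Proof.* We estimate probabilities in the configuration model.

(i) The probability that some set of size $s$ meets fewer than $(d-\frac14)s$ rows is at most
$$\binom Ns\binom N{\lfloor(d-5/4)s\rfloor}\Big(\frac{ds}N\Big)^{ds}\le\big(C(s/N)^{1/4}\big)^s.$$
For small $\epsilon_0$, the sum over $1\le s\le\epsilon_0N$ is $o(1)$. In a simple digraph each vertex lies in $d+1$ rows, which settles $s=1$. For $s\ge2$, the number of rows met exactly once is at least $2(d-\frac14)s-(d+1)s\ge s/2+2$.

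(ii) First list the neighbours in half-edge order. There are at most $e^{N\mathsf H(\lambda)}$ ways to assign tuples $(\phi_v,\chi_v,\phi_{\mathbf b},\chi_{\mathbf a})$ to the vertices with a given empirical law $\lambda$. An assignment labels the out-half-edges by $(\chi_v,\phi_{b_i})$ and the in-half-edges by $(\chi_{a_i},\phi_v)$.

The matching must preserve these labels. The probability of this is zero or an inverse multinomial coefficient. It is thus at most $e^{-dN\mathsf H(\lambda')+o(\sqrt N)}$, where $\lambda'$ is the law of the out-labels. There are $e^{o(\sqrt N)}$ possible laws $\lambda$, so a union bound gives $\mathsf H(\lambda)\ge d\,\mathsf H(\lambda')-N^{-1/2}$. By concavity, randomizing the order can only increase the left side. ∎

Call a simple digraph with these properties *typical*. Taking $\chi$ constant in (ii) gives
$$\mathsf I(\phi_{b_1};\phi_{b_2},\dots,\phi_{b_d})\le d\,\mathsf H(\phi_v)-\mathsf H(\phi_{\mathbf b})\le\mathsf H(\phi_v\mid\phi_{\mathbf b})+o(1).\tag{9}$$
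We also have
$$(d-1)\,\mathsf I(\phi_{b_1};\chi_v)\le\mathsf H(\phi_v\mid\phi_{\mathbf b})+\mathsf H(\chi_{a_d}\mid\chi_v,\chi_{a_1},\dots,\chi_{a_{d-1}})+o(1).\tag{10}$$

To prove (10), write $\iota=\mathsf I(\phi_{b_1};\chi_v)$, and let $E$ be the sum of the two conditional entropies. Every $(v,b_i)$ and every $(a_i,v)$ is a uniform edge. Apply the chain rule in the order $\chi_v,\phi_{\mathbf b},\phi_v,\chi_{a_1},\dots,\chi_{a_d}$. It bounds the left side of (ii) by
$$\mathsf H(\chi_v)+d\big(\mathsf H(\phi_v)-\iota\big)+(d-1)\big(\mathsf H(\chi_v)-\iota\big)+E.$$
The right side of (ii) is $d(\mathsf H(\chi_v)+\mathsf H(\phi_v)-\iota)-o(1)$, and (10) follows.

### 5.2 Anticoncentration

**Proposition 7.** *There is a sequence $\epsilon_N\to0$ with the following property. Let $A$ be typical, let $x\ne0$, and suppose that $(A-w)x$ and $(A^{\mathsf T}-w)y$ each have at most two nonzero entries. Then for every $c\in\mathbb C$, the proportion of edges $a\to b$ with*
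$$|x_b+y_a-c|\le\|x\|_\infty/T$$
*is at most $\epsilon_N$.*

*Proof.* Suppose that the proportion is bounded below along a sequence of examples with $N\to\infty$. Normalize $\|x\|_\infty=T$. Take all limits along a nonprincipal ultrafilter on this sequence; "most $N$" refers to this ultrafilter.

We use the Loeb measure on an ultraproduct of finite probability spaces (see [ES]). It is a countably additive probability measure. An ultraproduct of sets has the limit of their measures, and every measurable set agrees with such a set up to a null set. Thus Lemma 6(i) and (9) pass to the limit:

* **(E)** If a set $W$ has measure less than $\epsilon_0$, and almost no row contains exactly one vertex of $W$, then $W$ is null.
* **(I)** If $\phi$ is a measurable finite colouring and $\phi_v$ is almost surely a function of $\phi_{\mathbf b}$, then $\phi_{b_1},\dots,\phi_{b_d}$ are independent.

Let $\mathbb V$ be the space of complex sequences, modulo those bounded by a fixed power of $N$ for most $N$. By genericity, $\mathbb V$ is a vector space over $\mathbb Q(t)$, with $t$ acting as $w_N$. The vectors $x,y$ define $\mathbb V$-valued functions $X,Y$ on the limiting vertex space, with measurable level sets. Almost surely,
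$$tX(v)=X(b_1)+\dots+X(b_d).\tag{11}$$

Call a value of $X$ an *atom* if its level set has positive measure. Let $S$ be the union of these countably many level sets.

**Step 1.** *Let $Z$ be either $X(b_2)+\dots+X(b_d)$ or $Y(v)$. For every $c\in\mathbb V$,*
$$\mathbb P\big(b_1\notin S,\ X(b_1)+Z=c\big)=0.$$

Suppose not. Let sets $S_N$ represent $S$, and let $Z_N$ be $x_{b_2}+\dots+x_{b_d}$ or $y_v$, respectively. There are $\epsilon>0$ and $k$ such that, for most $N$,
$$\mathbb P\big(b_1\notin S_N,\ |x_{b_1}+Z_N-c_N|\le N^k\big)\ge2\epsilon.\tag{12}$$
Fix an integer $L>4/\epsilon$ and then a large integer $Q$. For complex $\theta$ with $|\theta|\le N^{-k-1}$, define
$$\phi_u=\big(\lfloor Q\,\Re(\theta w^jx_u)\rfloor\bmod Q\big)_{0\le j<L}.$$
Define $\chi$ from $y$ in the same way. Let $\Xi$ be $(\phi_{b_2},\dots,\phi_{b_d})$ or $\chi_v$, respectively. We bound $\mathsf I(\phi_{b_1};\Xi)$ from both sides.

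*Upper bound.* For $j\ge1$ and all but two $v$, we have $w^jx_v=\sum_iw^{j-1}x_{b_i}$. So coordinate $j$ of $\phi_v$ is the sum of the coordinates $j-1$ of the $\phi_{b_i}$, plus a carry in $\{0,\dots,d-1\}$. The same holds for $\chi$ and the in-neighbours. Each conditional entropy in (9) and (10) is therefore at most $\log Q+L\log d+o(1)$. Hence, for every $\theta$,
$$\mathsf I(\phi_{b_1};\Xi)\le2\log Q+2L\log d+o(1).\tag{13}$$

*Choice of $\theta$.* Take $\theta$ uniform in its disc. If $\phi_u=\phi_{u'}$, then $(\Re(\theta w^j(x_u-x_{u'})))_j$ lies in $[-1/Q,1/Q]^L$ modulo $\mathbb Z^L$. Majorize the indicator of this box by a trigonometric polynomial of mean at most $(3/Q)^L$. Its finitely many nonconstant terms are multiples of
$$\exp\big(2\pi i\,\Re(\theta f(w)(x_u-x_{u'}))\big),\qquad 0\ne f\in\mathbb Z[t].$$
By genericity and the Riemann–Lebesgue lemma, there is $k'$ such that their expectations are $o(1)$, uniformly over pairs with $|x_u-x_{u'}|>N^{k'}$.

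The pairs with $u\notin S_N$ and $|x_u-x_{u'}|\le N^{k'}$ have proportion $o(1)$. Otherwise a suitable choice of $u'$ would give a level set of positive measure outside $S$. So we can fix $\theta$ such that the pairs with $u\notin S_N$ and $\phi_u=\phi_{u'}$ have proportion at most $(4/Q)^L$.

Call a colour *rare* if its frequency is at most $Q^{-L/2}$. Then
$$\mathbb P(b_1\notin S_N,\ \phi_{b_1}\text{ is not rare})\le(4/\sqrt Q)^L\le\epsilon.$$

*Lower bound.* On the event in (12), $Q\theta w^j(x_{b_1}+Z_N-c_N)=o(1)$. So $\Xi$ confines each coordinate of $\phi_{b_1}$ to at most $2d$ values. Thus, with probability at least $\epsilon$, the colour $\phi_{b_1}$ is rare and lies in a list of $(2d)^L$ colours determined by $\Xi$.

If $\phi_{b_1}$ and $\Xi$ were independent, this event would have probability at most $(2d/\sqrt Q)^L$. The data processing inequality gives
$$\mathsf I(\phi_{b_1};\Xi)\ge\epsilon L\log\frac{\sqrt Q}{2d}-\log2.$$
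Since $\epsilon L>4$, this contradicts (13) for large $Q$.

**Step 2.** *$S$ has measure $0$ or $1$.*

Apply Step 1 with $c=tc'$ for each atom $c'$. By (11), $v\in S$ implies $b_1\in S$ almost surely. These two events have equal probability, so $1_S(v)=1_S(b_1)$ almost surely, and likewise for every $b_i$. By (I), these equal indicators are independent, so they are constant.

**Step 3.** *$\mathbb P(X(v)\ne0)\ge\epsilon_0$.*

Choose $C$ with $N^C\ge(d+|w|)/\min(1,|w|)$, and put $W_j=\{u:|x_u|\ge N^{-Cj}T\}$. Consider a row whose equation in $(A-w)x=0$ holds. If it contains exactly one vertex of $W_j$, it must also contain a vertex of $W_{j+1}\setminus W_j$.

Each vertex lies in $d+1$ rows, so Lemma 6(i) gives
$$|W_{j+1}|\ge\Big(1+\frac1{2(d+1)}\Big)|W_j|\qquad\text{while }|W_j|\le\epsilon_0N.$$
As $W_0\neq\emptyset$, more than $\epsilon_0N$ coordinates have modulus at least $N^{-O(\log N)}T$. This exceeds every fixed power of $N$.

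**Step 4.** *$S$ is null.*

Otherwise $S$ has measure $1$. Choose finitely many atoms of total mass greater than $1-\epsilon_0$, and let $\mathcal M$ be the $\mathbb Z[t,t^{-1}]$-module they generate. By Step 3, $\mathcal M\ne0$. By (11), almost no row has exactly one vertex with $X\notin\mathcal M$. So (E) gives $X\in\mathcal M$ almost surely.

Let $p>d$ be prime. The module $\mathcal M$ is nonzero, finitely generated and torsion-free, so Nakayama's lemma gives $(p,t-1)\mathcal M\ne\mathcal M$. Hence there is a nonzero additive map $\rho:\mathcal M\to\mathbb F_p$ with $\rho(tc)=\rho(c)$.

Put $\phi=\rho\circ X$. Then $\phi_v=\sum_i\phi_{b_i}$, and the summands are independent by (I). So the law $\lambda$ of $\phi_v$ satisfies $\widehat\lambda^{\,d}=\widehat\lambda$. Every Fourier coefficient has modulus $0$ or $1$, so $\lambda$ is uniform or a point mass.

A point mass at $c$ would need $dc=c$, that is, $c=0$. This is impossible because $\rho$ is nonzero on one of the generating atoms. So $\lambda$ is uniform, and every atom of $X$ has mass at most $1/p$. As $p$ is arbitrary, this is a contradiction.

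Steps 1 and 4 give $\mathbb P(X(b_1)+Y(v)=c)=0$ for all $c$. This contradicts the choice of the examples. ∎

### 5.3 One switching

Put $R=(A-w)^{-1}$, which exists because $w$ is transcendental. Switching the edges $e=(a\to b)$ and $e'=(a'\to b')$ gives $A'=A-(\delta_a-\delta_{a'})(\delta_b-\delta_{b'})^{\mathsf T}$. Hence
$$J(e',e):=\frac{\det(A'-w)}{\det(A-w)}=1-R_{ba}-R_{b'a'}+R_{ba'}+R_{b'a}.$$

Let $e=(a\to b)$, $e_1=(u_1\to v_1)$ and $e_2=(u_2\to v_2)$ be independent uniform edges. Then
$$J(e_1,e)-J(e_2,e)=x_b+y_a-c,\qquad x=R(\delta_{u_1}-\delta_{u_2}),\quad y=R^{\mathsf T}(\delta_{v_1}-\delta_{v_2}),$$
where $c$ does not depend on $e$. If $u_1\ne u_2$, then $\|x\|_\infty\ge1/(d+|w|)$. By Proposition 7, with probability tending to one,
$$|J(e_1,e)-J(e_2,e)|>\|x\|_\infty/T>2T^{-2}.\tag{14}$$
Conditioning on $(A,e)$ and using Cauchy–Schwarz,
$$\mathbb P\big(|J(e_1,e)|\le T^{-2}\big)^2\le\mathbb P\big(|J(e_1,e)|\le T^{-2},\ |J(e_2,e)|\le T^{-2}\big)\to0.$$

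For all but a fraction $O(1/N)$ of the triples $(A,e,e')$, the two edges are disjoint and $A'$ is simple. On these triples, switching is an involution that replaces $J$ by $1/J$. So also $\mathbb P(|J(e_1,e)|\ge T^2)\to0$.

Now (14) gives $\|x\|_\infty\le2T^3$ with probability tending to one. That is, two independent uniform columns of $R$ differ entrywise by at most $2T^3$. Since $A^{\mathsf T}$ has the same law as $A$, the same holds for the rows $v_1,v_2$ of $R$.

Finally, let $x^*$ be a column of $R$ containing an entry of largest modulus. Apply Proposition 7 to $x^*$, with $y=0$ and $c=x^*_{v_2}$. With probability tending to one,
$$\|x^*\|_\infty/T<|x^*_{v_1}-x^*_{v_2}|\le2T^3.$$
Thus $\|R\|\le2NT^4<T^5$. This proves Theorem 3 and, with Theorem 2, the Corollary. ∎

## 6. Proof of Theorem 4

**Lemma 8.** *Let $\zeta\ge2$, $\Im z\ge1/\zeta$ and $R\ge r$. If $B_R$ has surplus at most $K$, then for indices $x,y$ of roots,*
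$$|P^{B_R}_{xy}-P^{B_r}_{xy}|\le\zeta^{C_K}(d-1)^{-r/2}.$$

*Proof.* We always have $\|P^B\|\le\zeta$ and $|m|\le\zeta$, with $m$ as in Section 4. Schur's formula gives $(P^B)^{-1}=H_B-z-mD_B$. Here the diagonal matrix $D_B$ counts the missing out-edges at each $v^+$ and the missing in-edges at each $v^-$.

Adding an edge $u\to v$ between existing vertices therefore adds $E=\left(\begin{smallmatrix}m&1\\1&m\end{smallmatrix}\right)$ on $\{u^+,v^-\}$ to this inverse. The new matrix $P'$ satisfies
$$P'-P=-PEP'=-P(E-EP'E)P.\tag{15}$$

We claim that if $B$ is a forest plus $k$ edges, then for all indices
$$|P^B_{xy}|\le\zeta^{C_k}(d-1)^{-\operatorname{dist}_B(x,y)/2},\tag{16}$$
where the distance is between the underlying vertices.

For $k=0$, each component of $\widehat B$ is $\mathcal T$. The orbit of $y$ under the automorphisms fixing $x$ has at least $(d-1)^{\operatorname{dist}(x,y)}$ elements. Row $x$ of the resolvent is constant on this orbit and has norm at most $\zeta$, which gives (16).

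The induction step follows from the last expression in (15). Indeed, for $a,b\in\{u,v\}$, the new distance from $x$ to $y$ is at most $\operatorname{dist}_B(x,a)+1+\operatorname{dist}_B(b,y)$.

Now build $B_R$ from $B_r$. First add the rest of the breadth-first forest, which does not change $\widehat{B_r}$. Then add the remaining edges one at a time. There are at most $K$ of them, and their endpoints are at distance at least $r$ from the roots. By (16) and the identity $P'-P=-PEP'$, each changes $P_{xy}$ by at most $\zeta^{C_K}(d-1)^{-r/2}$. Sum these changes and enlarge $C_K$. ∎

*Proof of Theorem 4.* Fix an integer $K\ge5(D+10)$. Put $\zeta=N^\varepsilon$, with $\varepsilon\le1/2000$ so small that the bound in Lemma 8 is at most $\zeta^{-2}$ for large $N$. Fix $z$ and $w$ in the stated range. By symmetry, take $\{i,j\}=\{1\}$ or $\{1,2\}$. **These parameters, including $r$, stay fixed while the size $n$ of the graph varies.**

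Let $R=\lceil\zeta^6\rceil$. By Jackson's theorem there is a polynomial $h$ of degree at most $R$ within $\zeta^{-2}$ of $1/(s-z)$ on $[-2\zeta,2\zeta]$. The statistic
$$X=\frac{|h(H)_{xy}-P^{B_r}_{xy}|^2}{9\zeta^2}$$
takes values in $[0,1]$ for every $n$. It separates two cases.

1. If $B_R$ has surplus less than $K$, then $X\le\zeta^{-6}$. This follows from Lemma 8 and the identity $h(H)_{xy}=h(H_{\widehat{B_R}})_{xy}$.
2. If $|G_{xy}-P^{B_r}_{xy}|\ge1/(2\zeta)$, then $X\ge2\zeta^{-5}$.

Amplify this gap in the standard way, by a binomial tail:
$$\Phi=\sum_{l\ge k\zeta^{-5}}\binom klX^l(1-X)^{k-l}\in[0,1],\qquad k=\lceil\zeta^{18}\rceil.$$
By Hoeffding's inequality, $\Phi\le e^{-\zeta^8/2}$ in case 1 and $\Phi\ge1/2$ in case 2. Since $2d\le(d-1)^3$, the degree of $\Phi$ is at most
$$2k\max\big(R,(2d)^{r+2}\big)\le C\zeta^{24}N^{3/16}\le N^{1/5}.$$

Take $M=\lceil e^{\zeta^7}\rceil$. For $n\ge M$, (3) gives
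$$\mathbb E_n\Phi\le e^{-\zeta^8/2}+\big(4(2d)^{2R+4}/M\big)^K\le M^{1/2-K}.$$
Inequality (5) carries this back to size $N$:
$$\mathbb P_N\Big(|G_{xy}-P^{B_r}_{xy}|\ge\frac1{2\zeta}\Big)\le2\,\mathbb E_N\Phi\le C_K\big(N^{-K/5}+M^{-1/2}\big)=O(N^{-D-10}).$$

Take a union bound over the $4N^2$ entries and over a $1/N$-net, with $O(N^8)$ points, of the allowed $(z,w)$ with $|z|\le N$. Both $G_{xy}$ and $P^{B_r}_{xy}$ are resolvent entries, so they are $\zeta^2$-Lipschitz in $z$ and in $w$. This extends the bound from the net. For $|z|>N$, both are $O(1/N)$. ∎
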